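# Loop integrands of massless gauge theories from a single on-shell tree amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $L$-loop integrand of massless QCD or QED, for any $L$ and with full colour dependence, is given by one on-shell tree amplitude with $L$ additional pairs of unobserved particles. Only physical states are summed, and no diagram is reweighted or removed by hand. All loop momenta are put on shell along one common extra dimension, which gives every opening of a diagram the same weight. A gauge-invariant deformation of the kinematics regulates the forward limit, self-energy insertions included. In pure Yang–Mills theory the integrand therefore follows from the three-gluon amplitude by tree-level BCFW recursion.

## I. Introduction

Tree amplitudes can be computed without reference to gauge-dependent quantities. In Yang–Mills theory the BCFW recursion [1] builds all of them from the three-gluon amplitude, in four or more dimensions [2]. For loops, the oldest tool of this kind is Feynman's tree theorem [3]. Maniatis and Reyes [4] proposed to combine the two: one opens the loops, reads each cut line as an unobserved pair, and factorizes the resulting trees by BCFW. They illustrated this with the one-loop electron–photon vertex.

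Three obstacles stand between this proposal and an all-order formula. The cut diagrams have to add up to complete tree amplitudes. These amplitudes are singular in the forward limit, where the members of a pair have opposite momenta. Finally, ghosts and longitudinal gluons have to cancel at this singular point.

Maniatis [5] has developed the proposal with products of trees and tested it at two loops. His general argument assumes that the regulated forward limits exist. Loop–tree duality [6] leads to connected trees, but Caron-Huot [7] found that they need diagram-dependent weights, $4/3$ and $2/3$ at two loops. These weights spoil the cancellation of unphysical states, and he recovered a physical amplitude only in the planar limit. Runkel, Szőr, Vesga and Weinzierl [8] obtained an all-loop formula in terms of a tree-like object. It contains such weights, ghosts and unphysical polarizations, and its singular diagrams are subtracted.

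Forward limits of higher-dimensional trees give integrands with linear propagators at one loop [9] and at two loops [10]. The Q-cuts of Ref. [11] use products of trees instead. They were derived through two loops and sketched beyond, and that paper lists the regularization of forward limits in general theories as an open problem. All-loop constructions exist for planar integrands [12], and non-planar integrands can be assembled from collections of generalized cuts [13].

Here we remove the three obstacles at every loop order, without a planar limit or supersymmetry. We consider

$$
F(t;\ell)=\frac{1}{2^L L!}\,\prod_{j=1}^L\frac{i}{\ell_j^2}\;\frac1{2^L}\sum_{\sigma\in\{\pm\}^L}\ \sum_{\text{physical states}} A^{\rm tree}_{n+2L}(\tilde k_1,\dots,\tilde k_{n+2L}).
\tag{1.1}
$$

The tree is the ordinary on-shell amplitude of the theory in a higher dimension. Its complex null momenta are given in (2.12) and depend on the loop momenta, on $L$ signs $\sigma_j$, and on a regulator $t$. We prove that the coefficient of $t^0$ in $F$ is an integrand of the bare $L$-loop $n$-point amplitude. To our knowledge no all-loop non-planar formula in terms of a single physical tree amplitude was known. There is no conflict with Ref. [7], because (1.1) is not integrated over a real phase space.

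Several ingredients have precursors. The extra-dimensional shift is the one used for Q-cuts, restricted to a single direction. Our opening identity is modelled on Gaudin's spanning-tree formula for Matsubara sums [14], with the Bose factor replaced by its classical limit. The regulator is a light-like linear dilaton, whose tree amplitudes were studied for gravity in Ref. [15]. Relaxing momentum conservation to control external bubbles goes back to Minahan [16].

Section II contains the derivation. In Section III we check its main steps on a two-loop vertex correction.

## II. Deconstructing all loops into one tree

We use the mostly-minus metric and incoming momenta. An amplitude is the sum of its Feynman diagrams, with their factors of $i$ and the usual fermion signs.

The theory contains gluons and, optionally, massless Dirac quarks. We assume that the gauge group leaves no vector of its Lie algebra invariant, which holds for every semisimple group. QED is included by taking a doublet of charges $\pm1$, so that the group is $O(2)$, and choosing the flavour number $1/2$.

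The $n\ge4$ observed particles have generic four-dimensional null momenta $p_a$ and four-dimensional polarizations. External spinors are projected on four-dimensional Dirac structures by traces, so every diagram is a function of scalar products. We carry out the spin algebra in a large even dimension $d$ and absorb ${\rm tr}\,1$ into the flavour number. All expressions are then polynomial in $d$, which is continued to $D=4-2\epsilon$ at the end.

A *rerouting* is a substitution $\ell_i\to\sum_jM_{ij}\ell_j+P_i$ with $M\in GL(L,\mathbb Z)$ and four-dimensional vectors $P_i$.

### A. Opening the loops

Consider a connected $L$-loop diagram with a set $E$ of internal lines. The line $r$ carries the momentum $c_r\cdot\ell$ plus external momenta, where $c_r\in\mathbb Z^L$. We call its inverse propagator $z_r$. A set of lines *spans* if its $c_r$ span $\mathbb R^L$, and it is a *basis* if they form a basis. The bases are the complements of the spanning trees, and choosing the momenta of a basis as loop momenta is a rerouting.

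Let $v$ be a vector with $v^2=-1$, orthogonal to all momenta and external polarizations. Under the shift $\ell_j\to\ell_j+\mu_jv$ we have $z_r\to z_r-(c_r\cdot\mu)^2$, and the numerator becomes a polynomial $\mathcal N(\mu)$. The lines of a basis $B$ are on shell at the $2^L$ points $\mu^{B,\sigma}$ given by $c_r\cdot\mu=\sigma_r\sqrt{z_r}$, $r\in B$. We define

$$
R[\mathcal N]=\sum_B\ \prod_{r\in B}\frac1{z_r}\ \frac1{2^L}\sum_\sigma\frac{\mathcal N(\mu^{B,\sigma})}{\prod_{r\notin B}\big[z_r-(c_r\cdot\mu^{B,\sigma})^2\big]}.
\tag{2.1}
$$

For independent variables $z_r$ we claim that

$$
R[\mathcal N]=\frac{\mathcal N(0)}{\prod_{r\in E}z_r}+\sum_{E_0\ \text{not spanning}}\frac{\mathcal P_{E_0}(z)}{\prod_{r\in E_0}z_r},
\tag{2.2}
$$

where the $\mathcal P_{E_0}$ are polynomials in $z$, linear in the coefficients of $\mathcal N$. The first term is the original integrand. Each further term is polynomial in some linear combination of the loop momenta and is therefore scaleless.

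To prove (2.2) we write $z_r=\omega_r^2$, fix a sign $\sigma_r$ for every line, and set $h_r(\mu)=\omega_r-\sigma_rc_r\cdot\mu$. Let $\mu^B$ be the common zero of the $h_r$ with $r\in B$. For $E'\subset E$ and a polynomial $\mathcal N$ in $\mu$ and $\omega$, put

$$
R^\sigma_{E'}[\mathcal N]=\sum_{B\subset E'}\frac{\mathcal N(\mu^B)}{\prod_{r\in B}\omega_r\,\prod_{r\in E'\setminus B}h_r(\mu^B)}.
$$

Since $h_r(\mu^B)=0$ for $r\in B$, we have

$$
R^\sigma_{E'}[h_r\mathcal N]=R^\sigma_{E'\setminus r}[\mathcal N],\qquad r\in E'.
\tag{2.3}
$$

We first show by induction on $|E'|$ that $R^\sigma_{E'}[1]=1/\prod_{E'}\omega_r$ whenever $E'$ spans. For a basis this is the definition. Otherwise there is a nontrivial relation $\sum\beta_r\sigma_rc_r=0$, so $\kappa=\sum\beta_rh_r=\sum\beta_r\omega_r$ is nonzero and independent of $\mu$. Removing a line with $\beta_r\ne0$ leaves a spanning set. Then (2.3) gives

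$$
\kappa\,R^\sigma_{E'}[1]=\sum_r\beta_rR^\sigma_{E'\setminus r}[1]=\frac{\kappa}{\prod_{E'}\omega_r}.
$$

Next we show that

$$
R^\sigma_{E'}[\mathcal N]=\frac{\mathcal N(0)}{\prod_{E'}\omega_r}+\sum_{E_0\ \text{not spanning}}\frac{\text{polynomial in }\omega}{\prod_{E_0}\omega_r}.
\tag{2.4}
$$

If $E'$ does not span, the left side vanishes and (2.4) holds with $E_0=E'$. If it spans, choose a basis $B\subset E'$ and write $\mathcal N=\mathcal N(\mu^B)+\sum_{r\in B}h_r\mathcal N_r$ with polynomials $\mathcal N_r$. The first term is independent of $\mu$ and has just been treated. The others are covered by (2.3) and induction. The leading terms add up correctly because $\mathcal N(0)=\mathcal N(\mu^B)+\sum_{r\in B}\omega_r\mathcal N_r(0)$.

Finally, $1/(\omega^2-y^2)=(2\omega)^{-1}\sum_\pm1/(\omega\pm y)$ implies

$$
R[\mathcal N]=\prod_{r\in E}\frac1{2\omega_r}\sum_{\sigma\in\{\pm\}^E}R^\sigma_E[\mathcal N].
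$$

By (2.4) this is $\mathcal N(0)/\prod z_r$ plus a Laurent polynomial in $\omega$. In each of its monomials the exponents are at least $-2$ on a non-spanning set and at least $-1$ elsewhere. But $R[\mathcal N]$ is even in every $\omega_r$, so only even exponents survive. This proves (2.2).

### B. Regulating the forward limit

We may insert the actual inverse propagators into (2.2) only if no denominator of (2.1) vanishes identically. This fails for self-energy insertions. We therefore deform the theory.

Choose a four-dimensional null vector $q$ such that $q\cdot\sum_{a\in S}p_a\ne0$ for every proper nonempty set $S$ of observed legs. Put

$$
Q=tq,\qquad u=e^{-iQ\cdot x},\qquad \nabla=\partial-iQ,\qquad\bar\nabla=\partial+iQ,
$$

and consider

$$
\mathcal L=-\tfrac14G^2+i\bar\psi\gamma^\mu(\partial_\mu-iguA_\mu)\psi,\qquad
G_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu-igu[A_\mu,A_\nu].
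\tag{2.5}
$$

Since $uG$ is the field strength of $uA$, this Lagrangian is invariant under $\delta A=\nabla\theta-igu[A,\theta]$, $\delta\psi=igu\theta\psi$. We add the gauge-fixing term $-\frac12(\bar\nabla\cdot A)^2$ and the ghost term $-\bar c\,\bar\nabla\cdot(\nabla c-igu[A,c])$.

Because $Q^2=0$, we have $\bar\nabla\cdot\nabla=\Box$, and all propagators are those of the Feynman gauge. The vertices are polynomial in the momenta and in $Q$, and reduce to the usual ones at $t=0$. A vertex with $m$ legs injects the momentum $(m-2)Q$.

An $L$-loop diagram injects $(N-2)Q$ in total, where $N=n+2L$. We compensate for this with

$$
p_1(t)=p_1-(N-2)Q+\xi p_2,\qquad p_2(t)=(1-\xi)p_2,\qquad
\xi=\frac{(N-2)\,Q\cdot p_1}{p_2\cdot[p_1-(N-2)Q]},
\tag{2.6}
$$

and $p_a(t)=p_a$ for $a\ge3$. These momenta are null. Cutting a basis produces a tree with the $N$ null momenta

$$
(k_1,\dots,k_N)=\big(p_1(t),\dots,p_n(t),K_1,-K_1,\dots,K_L,-K_L\big),\qquad
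K_j=\ell_j+\sigma_j\sqrt{\ell_j^2}\;v .
\tag{2.7}
$$

We write $\alpha_a=Q\cdot k_a$, and a subscript $S$ denotes a sum over a set of legs. A tree line that separates $S$ from the other legs carries $k_S+(|S|-1)Q$. Its denominator is

$$
s_S=k_S^2+2(|S|-1)\alpha_S,\qquad 2\le|S|\le N-2,
\tag{2.8}
$$

which is unchanged when $S$ is replaced by its complement. For small $t\neq0$ there are four cases.

1. If $S$ splits two or more pairs, $s_S$ depends on some $\ell_i\cdot\ell_j$ with $i\ne j$.
2. If $S$ splits exactly one pair, $s_S=\pm2\ell_j\cdot P+P^2$ with $P\neq0$. Indeed, $q\cdot P\ne0$ if both sides contain observed legs. Otherwise we take $S$ to be the side without them, and $P=(|S|-1)Q$.
3. If $S$ splits no pair and both sides contain observed legs, $s_S$ is nonzero at $t=0$ unless one side contains a single observed leg $a$. Taking $S$ to be that side gives $s_S=2(|S|-1)\alpha_a\ne0$.
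4. If one side consists of complete pairs only, the line belongs to a tadpole. After the colour sum over each pair, the colour factor of that side is an invariant vector of the Lie algebra and vanishes.

Thus all diagrams that survive the colour sum have $s_S\ne0$ at generic loop momenta. They also have $\alpha_S\neq0$. We always perform the colour sum before specializing to (2.7).

We can now apply (2.2) to every loop diagram $\Gamma$ and reroute each term so that its cut lines carry $\ell_1,\dots,\ell_L$. The group of order $2^LL!$ that permutes and reverses the pairs acts on the labelled tree diagrams. Its orbits are the isomorphism classes of $(\Gamma,B)$, and its stabilizers are the groups ${\rm Aut}(\Gamma,B)$. Hence

$$
\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\sum_B=\sum_{(\Gamma,B)}\frac1{|{\rm Aut}(\Gamma,B)|}=\frac1{2^LL!}\sum_{\text{labelled trees}} .
$$

Every term of (2.1) has the same weight, so the trees add up to the complete tree amplitude $A^Q_N$ of the theory (2.5). Let $I(t)$ be its $L$-loop Feynman integrand and $i\Pi_j/\ell_j^2$ the cut propagator with numerator evaluated at $K_j$. We obtain

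$$
I(t)\simeq\frac1{2^LL!}\prod_j\frac i{\ell_j^2}\ \frac1{2^L}\sum_\sigma A^Q_N\big[\Pi_1\otimes\dots\otimes\Pi_L\big].
\tag{2.9}
$$

The sign $\simeq$ has a precise meaning here. After rerouting, the terms that come from one diagram add up exactly to that diagram plus the scaleless terms of (2.2).

### C. Removing the unphysical states

The $\Pi_j$ still contain ghosts and all $d$ gluon polarizations. Since (2.9) is nonsingular, we can remove the unphysical ones by the quartet mechanism [17].

Choose a second four-dimensional null vector $\bar q$ with $q\cdot\bar q\neq0$. Let $e_I$, $I=1,\dots,d-2$, be an orthonormal basis of the space transverse to $q$ and $\bar q$. We label physical states by an index $I$ or a constant spinor $\chi$:

$$
\varepsilon_I(k)=e_I-q\,\frac{e_I\cdot k}{q\cdot k},\qquad
u_\chi(k)=\frac{(\gamma\cdot k)(\gamma\cdot q)\,\chi}{2\,q\cdot k}.
\tag{2.10}
$$

The space $H_k$ of on-shell wave functions is a direct sum $H^{\rm ph}_k\oplus U_k$. The first summand contains the physical gluons, quarks and antiquarks. The second is spanned by the ghost, the antighost, and the polarizations $k$ and $Q$.

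The linearized BRST operator $\mathsf s$ maps the ghost to the polarization $k+Q$. It maps a polarization $\varepsilon$ to $\varepsilon\cdot(k-Q)$ times the antighost. It therefore vanishes on $H_k^{\rm ph}$, and it has no cohomology on $U_k$ when $Q\cdot k\ne0$.

The amplitude $A_N^Q$ vanishes on $\mathsf s$-exact tensors. For generic momenta this is the tree-level Slavnov–Taylor identity. The nonlinear terms of the BRST variation have no pole in the momentum of their own leg and drop out on amputation. After the colour sum all terms of the identity are regular at (2.7), so it holds there as well.

The tensor $\Pi_j\in H_{K_j}\otimes H_{-K_j}$ is $\mathsf s$-closed, because the free action is BRST invariant. The $\varepsilon_I(K_j)$ are orthogonal to $K_j$ and $Q$, so it splits as

$$
\Pi_j=\Pi_j^{\rm ph}+\Pi_j^U,\qquad \Pi_j^U\in U_{K_j}\otimes U_{-K_j}.
$$

This tensor product has no cohomology, so the closed tensor $\Pi_j^U$ is exact. Its product with the other $\Pi_i$ and with the physical observed states is exact too. We may therefore replace every $\Pi_j$ in (2.9) by $\Pi_j^{\rm ph}$.

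### D. Returning to the undeformed theory

We now show that the physical tree of the theory (2.5) equals an ordinary tree. Choose complex vectors $w_a$ in further extra dimensions, orthogonal to all vectors used for the momenta and observed states, such that

$$
w_a\cdot w_b=-2\alpha_a\delta_{ab}+\frac2N(\alpha_a+\alpha_b),\qquad\sum_aw_a=0 .
\tag{2.11}
$$

They exist because this matrix is symmetric and, since $\sum_a\alpha_a=0$, has vanishing row sums. Define

$$
\tilde k_a=k_a+\Big(1-\frac2N\Big)Q+w_a .
\tag{2.12}
$$

From $\sum_ak_a=-(N-2)Q$ and $w_S^2=-2\alpha_S+4|S|\alpha_S/N$ we find

$$
\sum_a\tilde k_a=0,\qquad \tilde k_a^2=0,\qquad \tilde k_S^2=s_S,\qquad Q\cdot\tilde k_a=\alpha_a .
\tag{2.13}
$$

The $\tilde k_a$ are thus ordinary on-shell momenta that reproduce all the denominators (2.8).

In (1.1) each leg carries the wave function (2.10) evaluated at $\tilde k_a$. The two legs $a,b$ of a pair have conjugate colours and equal light-front labels, which are summed. A gluon pair is therefore contracted with $\sum_I\varepsilon_I^\mu(\tilde k_a)\varepsilon_I^\nu(\tilde k_b)$. A quark pair, in either orientation, is contracted with $(\gamma\cdot\tilde k_a)(\gamma\cdot q)(\gamma\cdot\tilde k_b)/(2q\cdot\tilde k_b)$.

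To compare numerators we evaluate both trees in the light-cone gauge $q\cdot A=0$. This is allowed for physical states. The perturbative solutions of the field equations in the two gauges are related by a gauge transformation, which leaves the physical residue on the last leg unchanged.

In this gauge the terms of $G^2$ with an explicit $Q$ reduce to a multiple of $Q\cdot\partial(A^2)$, a total derivative. The factor $u$ depends only on light-front time, so it does not affect the elimination of the nondynamical fields. Hence (2.5) has the standard light-front Feynman rules [18], apart from the injection of $Q$. We need three properties of these rules:

- Propagators depend on the line momentum $P$ only through $P^2$ and $q\cdot P$.
- Quartic vertices, including the instantaneous ones, depend only on the components $q\cdot P$.
- A cubic vertex $V$ is linear in the transverse momenta. By transverse Galilean invariance it contains them only through the vector

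$$
J_V=\alpha_{S_1}k^\perp_{S_2}-\alpha_{S_2}k^\perp_{S_1},
$$

where $S_1,S_2,S_3$ are the sets of legs on its three branches. Up to a sign, $J_V$ does not depend on which two branches are used.

By (2.13), the only change in passing from the deformed tree at $k$ to the ordinary tree at $\tilde k$ is

$$
J_V\to J_V+J^w_V,\qquad J_V^w=\sum_af_aw_a .
$$

Here $f_a$ equals $-\alpha_{S_2}$, $\alpha_{S_1}$ and $0$ on $S_1$, $S_2$ and $S_3$, respectively. In particular $\sum_af_a\alpha_a=0$.

Let $V'$ be another cubic vertex of the same diagram, and build its coefficients $f'_a$ from the two branches that do not contain $V$. Both lie inside a single branch of $V$, where $f_a$ has a constant value $f_0$. Equation (2.11) gives

$$
J^w_V\cdot J^w_{V'}=-2\sum_a\alpha_af_af'_a=-2f_0\sum_a\alpha_af_a'=0 .
\tag{2.14}
$$

After the state sums, a diagram is a function of scalar products, and $J_V^w$ is orthogonal to all vectors outside the span of the $w_a$. Each $J_V$ occurs only once, so the $w_a$ can enter the numerator only through the products (2.14), which vanish. The two trees agree diagram by diagram, and (2.9) becomes

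$$
I(t)\simeq F(t;\ell).
\tag{2.15}
$$

### E. Removing the regulator

The sum over $\sigma$ eliminates the square roots, so $F$ is a rational function of $t$ and of the scalar products. Let $F_0$ be the coefficient of $t^0$ in its Laurent expansion at $t=0$. We take this coefficient on both sides of (2.15).

A diagram without tadpoles or insertions on external legs is regular at $t=0$. It reduces to the usual Feynman integrand, with raised propagators where lines coincide.

A diagram with an insertion on the external leg $a$ can have poles in $t$. Each of its Laurent coefficients contains an integral over the loop momenta of that insertion. The denominators of this integral depend only on the null vector $p_a$, so it is scaleless. The scaleless terms of (2.2) stay scaleless order by order in $t$.

Finally, the reroutings contain $t$-dependent four-dimensional shifts. Their Taylor expansions produce total derivatives. We have proved the following result.

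> *For every $L\ge1$ and $n\ge4$, the function $F_0$ equals the bare $L$-loop Feynman integrand of the massless gauge theory, with full colour dependence, up to reroutings of individual terms, total derivatives, and scaleless Feynman integrands.*

In pure Yang–Mills theory the tree in (1.1) obeys the BCFW recursion without a boundary term [2]. We compute it at generic momenta, sum over colours, and insert (2.12). The on-shell three-gluon amplitude is then the only dynamical input at any loop order.

### F. The contour

The function $F_0$ has poles that cancel only between differently routed terms. We give a prescription for them that acts on the function itself, so that no decomposition into diagrams is needed.

A scalar integrand depends on the four-dimensional components $\ell_j^\parallel$ and on the Gram matrix $\lambda$ of the remaining components. The measure contains $\det(-\lambda)^{(D-L-5)/2}$. The Feynman prescription corresponds to the rotated contour $\lambda=iY$ with $Y$ positive definite, on which ${\rm Im}\,z_r=c_r^TYc_r>0$ for every line in a loop.

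At a point $Z$ of this contour we measure complex displacements $\zeta=(\delta\ell^\parallel,\delta\lambda)$ with

$$
|\zeta|^2=\sum_{ij}(Y^{-1})_{ij}\,\delta\ell_i^{\parallel\dagger}\delta\ell_j^\parallel+{\rm tr}\big(Y^{-1}\overline{\delta\lambda}\,Y^{-1}\delta\lambda\big).
$$

This norm is invariant under reroutings. Let $\rho_\eta(|\zeta|)$ be a smooth bump function, supported in $|\zeta|\le\eta$ and normalized in the volume element of this norm. For a rational function $f$ we define

$$
f_\eta(Z)={\rm P.V.}\int d\zeta\,d\bar\zeta\ \rho_\eta(|\zeta|)\,f(Z+\zeta).
\tag{2.16}
$$

The principal value is the limit $\delta\to0$ of the integral over $|h|>\delta$, where $h$ is a nonzero polynomial vanishing on the poles of $f$. This limit exists, is independent of $h$, and defines a distribution [19].

It follows that $f_\eta$ is smooth and depends linearly on $f$. The map $f\to f_\eta$ commutes with reroutings and with $\partial/\partial\ell^\parallel$, so the identity of Section II E also holds for the smoothed functions. By the mean value property, $f_\eta(Z)=f(Z)$ if $f$ has no pole within distance $\eta$ of $Z$. A Feynman integrand is therefore unchanged on any compact part of the contour once $\eta$ is small.

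To pass from integrands to integrals we use the customary rules of dimensional regularization. These are linearity, invariance under rerouting, the vanishing of total derivatives and scaleless integrals, and the removal of the contour regulator in an ordinary Feynman integral. We assume these rules and do not derive them. They give

$$
A_n^{(L)}=\lim_{\eta\to0}\int\prod_{j=1}^L\frac{d^D\ell_j}{(2\pi)^D}\,(F_0)_\eta .
\tag{2.17}
$$

## III. Example: two-loop vertex correction

For the one-loop vertex all three lines have $c_r=1$. With $\mathcal N=1$, Eq. (2.2) reduces to the familiar identity

$$
\frac1{z_1z_2z_3}=\sum_r\frac1{z_r}\prod_{r'\ne r}\frac1{z_{r'}-z_r}.
$$

Its three terms take the place of the seven cuts of Ref. [4].

The new features appear at two loops. Consider the crossed-ladder vertex, as part of an amplitude with $n\ge4$. Its six lines form three chains of two lines each, with $c=(1,0)$, $(0,1)$ and $(1,1)$, so there are twelve bases. Partial fractions within each chain have coefficients independent of $\mu$. They reduce (2.1) to sums for three lines $z_1,z_2,z_3$, one from each chain.

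Cutting the first two lines and averaging over signs gives

$$
\frac14\sum_\sigma\frac1{z_3-(\sigma_1\sqrt{z_1}+\sigma_2\sqrt{z_2})^2}=\frac{z_3-z_1-z_2}{\Delta},
$$

where

$$
\Delta=z_1^2+z_2^2+z_3^2-2z_1z_2-2z_2z_3-2z_3z_1 .
$$

Adding the three bases with equal weights, we find

$$
R[1]=\frac{z_3(z_3-z_1-z_2)+z_1(z_1-z_2-z_3)+z_2(z_2-z_3-z_1)}{z_1z_2z_3\,\Delta}=\frac1{z_1z_2z_3}.
\tag{3.1}
$$

The pole at $\Delta=0$ cancels without any factors $4/3$ or $2/3$. The dependence of the numerator on the extra dimension drops out as (2.2) requires. For example,

$$
R[\mu_1\mu_2]=\frac2\Delta+\frac{z_1-z_2-z_3}{z_3\Delta}+\frac{z_2-z_1-z_3}{z_3\Delta}=0,\qquad
R[\mu_1^4]=-\frac1{z_2}-\frac1{z_3}.
\tag{3.2}
$$

The second expression is a scaleless remainder.

Next consider the vertex with a one-loop self-energy on an internal line. The insertion injects $2Q$, so the two adjacent lines have denominators $\ell^2$ and $\ell^2+4Q\cdot\ell$. Let $H(\ell,\mu^2)$ be the rest of the opened diagram, averaged over signs. We cut either line and reroute the second term by $\ell\to\ell-2Q$. This gives

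$$
\frac{H(\ell,\ell^2)-H(\ell-2Q,\ell^2)}{4\,\ell^2\,Q\cdot\ell}\ \xrightarrow{\ t\to0\ }\ \frac{q\cdot\partial_\ell H}{2\,\ell^2\,q\cdot\ell},
$$

where $\partial_\ell$ acts on the first argument. Each term has a pole in $t$, which is the forward singularity, but their sum is finite. Moreover,

$$
\frac{q\cdot\partial_\ell H}{2\,\ell^2\,q\cdot\ell}=\frac H{(\ell^2)^2}-\frac1{\ell^2}\frac{\partial H}{\partial\mu^2}+q\cdot\frac{d}{d\ell}\,\frac{H(\ell,\ell^2)}{2\,\ell^2\,q\cdot\ell}.
\tag{3.3}
$$

The first two terms on the right are the polar part in $\mu^2$ of $H/(\ell^2-\mu^2)^2$, evaluated at $\mu=0$. The third is a total derivative. The on-shell tree thus reproduces the full contribution of the raised propagator, including its off-shell derivative.

## IV. Conclusions

We have expressed the $L$-loop integrand of massless QCD and QED through one on-shell tree amplitude with $n+2L$ legs, for all $L$ and all colour structures. A common extra dimension gives all spanning trees the same weight. A coupling with a null gradient resolves the forward singularities while preserving gauge invariance, so that only physical states remain. The deformed tree is an ordinary tree at shifted momenta. For gluons this realizes, at all loop orders, the construction from three-point amplitudes envisaged in Ref. [4].

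The proven statement is an identity between integrands, and the integrated form (2.17) relies in addition on the rules listed in Section II F. The integrand contains non-Feynman denominators, and we make no claim that it is easier to integrate. The opening identity (2.2) holds for arbitrary masses. With massive particles, however, the limit $t\to0$ requires mass counterterms and wave-function factors, which we have not treated.
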